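\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ff}{\mathbf f}
\newcommand{\dU}{\dot{\mathbf U}}
\newcommand{\bt}{\mathbf t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{Twistors as gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

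\begin{abstract}
We give a short proof of the theorems of Clark, Fan, Li and Wang on twistors
of covering quantum groups. The defining relations of the half and the
modified covering quantum group are homogeneous for a grading modulo $4$, and
the twistor multiplies an element of degree $k$ by $(\sqrt{-1})^k$.
Specialization at $\pi=1$ is injective in each degree. As a result, the
canonical basis of the half covering quantum group and its behavior under the
twistor are both obtained from Kashiwara's theorem for ordinary quantum groups,
without the grand loop argument for supergroups.
\end{abstract}

\maketitle

\begin{flushright}
{\em Man muss immer umkehren.}\\
---attributed to Carl Jacobi
\end{flushright}

\section{Introduction}

\subsection{}

A covering quantum group \cite{HW, CHW1} depends on a quantum parameter $v$ and
a second parameter $\pi$ with $\pi^2=1$. Setting $\pi=1$ gives a quantum group,
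and setting $\pi=-1$ gives a quantum supergroup of anisotropic type. For a
bar-consistent datum, Clark, Fan, Li and Wang \cite{CFLW} found that the two are
exchanged by maps, called twistors, which send
\[
v\mapsto \bt^{-1}v,\qquad \pi\mapsto-\pi,\qquad\text{where }\bt^2=-1.
\]
Their main results are the existence of a twistor $\Psi$ on the half covering
quantum group $\ff$ (Theorem~2.4 there), the fact that $\Psi$ rescales each
canonical basis element by a power of $\bt$ (Theorem~3.6), and the existence of
a twistor $\dot\Psi$ on the modified form $\dU$ which preserves the integral
form (Theorems~4.3 and~4.4).

In \cite{CFLW} the twistors are defined on generators and substituted into the
Serre relations. This produces exponents of $\bt$ which are quadratic in the
summation index and are reduced modulo $4$ case by case. The theorem on
canonical bases rests on \cite{CHW2}, where Kashiwara's grand loop argument and
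his construction of global bases are carried out again in the super setting.

\subsection{}

We prove all of these theorems, in the same generality and with the same
formulas, by writing down the eigenspaces of the twistors first. Put
\[
\deg v=-1,\qquad \deg\pi=2\qquad\text{in }\Z_4=\Z/4\Z .
\]
The argument consists of two observations.

The first is that consecutive terms of a Serre relation differ by one exchange
of adjacent letters, and that the ratio of their coefficients has exactly the
degree of this exchange. So $\ff$ and $\dU$ are graded, and both twistors are
given by
\[
x\longmapsto \bt^{\deg x}x .
\]
A map of this form is automatically well defined and invertible, and it
preserves every graded lattice.

The second is that multiplication by $\pi$ exchanges the degrees $k$ and $k+2$.
Hence a homogeneous element is determined by its degree and its value at
$\pi=1$. This allows us to lift the ordinary crystal and canonical bases to
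$\ff$, one degree at a time. The lifts are homogeneous, so they are eigenvectors
of $\Psi$.

The construction of the twistors uses nothing beyond the definitions. For
canonical bases, the only substantial input is Kashiwara's theorem \cite{K} for
ordinary quantum groups, which the earlier proof also needs. We use no result of
\cite{CFLW}, and none of the existence theorems for crystal or canonical bases
in \cite{CHW2}.

\subsection{}

The twistors, the form $\phi$ below, the congruence \eqref{eq:skew} and the
exponents in \eqref{eq:arrows} are due to \cite{CFLW}. The existence of our
gradings is equivalent to the existence of their maps; what we contribute is the
direct verification and the lifting argument. Twisting a product by a
bicharacter goes back to \cite{AST}, is standard for Nichols algebras
\cite{AS}, and was applied to half quantum groups and their canonical bases in
\cite{FL1}; see \cite{MT} for a recent account. Rescaling the generators of a
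modified form appears in \cite[\S33.2]{L}. Fan and Li \cite{FL2} gave a
multi-parameter version, proved by substitution into the relations. Kang,
Kashiwara and Oh \cite{KKO} showed that the weight module categories depend only
on the elements $\pi_iv_i^2$, which have degree zero for us. Twistors have
recently been adapted to affine orthosymplectic superalgebras in \cite{KLO}.

Clark \cite{C} used twistors to transfer further properties of canonical bases
from $\pi=1$ to $\pi=-1$, taking their existence from \cite{CHW2}. Both
\cite[\S1.2]{CFLW} and \cite[\S1.2]{C} point out that their methods do not yield
this existence. For $\ff$ it comes out of our proof. The lemma responsible is an
elementary case of Dade's theorem on strongly graded rings \cite{D}. We do not
discuss canonical bases of modules, or the variant of the twistor for an
enlarged Cartan subalgebra in \cite[\S4.4]{CFLW}.

\subsection{}

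Section~\ref{sec:half} introduces the grading on $\ff$ and the twistor $\Psi$.
Section~\ref{sec:CB} lifts the crystal and canonical bases from $\pi=1$.
Section~\ref{sec:modified} treats $\dU$ and is independent of
Section~\ref{sec:CB}.

\section{The grading of the half covering quantum group}\label{sec:half}

\subsection{The setting}

Fix a bar-consistent super Cartan datum of anisotropic type. It consists of a
finite set $I$, a symmetric $\Z$-valued bilinear form $\mu\cdot\nu$ on $\Z[I]$
and a parity function $p:I\to\{0,1\}$. One requires that $d_i=i\cdot i/2$ be a
positive integer, that $a_{ij}=i\cdot j/d_i$ be a nonpositive integer for
$i\ne j$, that $a_{ij}$ be even when $p(i)=1$, and that $d_i\equiv p(i)\bmod 2$.
Thus $i\cdot j=d_ia_{ij}$ is always even. We set
\[
\omega(i,j)=i\cdot j+2p(i)p(j)\in\Z_4 .
\]
This is symmetric, and it satisfies $2\omega(i,j)=0$ and $\omega(i,i)=0$.

Choose a total order on $I$. Following \cite{CFLW}, let $\phi$ be the bilinear
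form on $\Z[I]$ with $\phi(i,i)=d_i$, and with $\phi(i,j)=i\cdot j$ and
$\phi(j,i)=-2p(i)p(j)$ for $j<i$. Then
\begin{equation}\label{eq:skew}
\phi(i,j)-\phi(j,i)=\omega(i,j)\quad\text{in }\Z_4,\qquad\text{for all }i,j\in I.
\end{equation}
For $j<i$ this is the definition, and the other cases follow from the three
properties of $\omega$.

For a ring $S$ write $S^\pi=S[\pi]/(\pi^2-1)$, and let $R=\Q(v)^\pi$. Put
$v_i=v^{d_i}$, $\pi_i=\pi^{d_i}$ and
\[
[n]_i=\frac{(\pi_iv_i)^n-v_i^{-n}}{\pi_iv_i-v_i^{-1}}\quad(n\in\Z),
\qquad [n]_i^!=[1]_i\cdots[n]_i\quad(n\ge0).
\]
For $n\neq0$ the element $[n]_i$ is a unit of $R$. Given $i\ne j$, let
$m=1-a_{ij}$ and
\begin{equation}\label{eq:serre}
S_{ij}(\theta)=\sum_{k=0}^{m}c_k\,\theta_i^{m-k}\theta_j\theta_i^k,\qquad
c_k=(-1)^k\pi^{\binom k2p(i)+kp(i)p(j)}\frac{[m]_i^!}{[k]_i^!\,[m-k]_i^!}.
\end{equation}
The {\em half covering quantum group} $\ff$ is the quotient of the free
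$R$-algebra on $\theta_i$ $(i\in I)$ by the ideal generated by the
$S_{ij}(\theta)$. It is graded by the weight $|\theta_i|=i\in\Z[I]$.

Let $\bt^2=-1$ and $\ff[\bt]=\Q(\bt)\otimes_\Q\ff$. The twisted product on
$\ff[\bt]$ is defined on weight vectors by $x*y=\bt^{\phi(|x|,|y|)}xy$.

\subsection{A grading modulo $4$}

The ring $R$ has the basis $\pi^ev^a$ $(0\le e\le1,\ 0\le a\le3)$ over
$\Q(v^4)$. It becomes a $\Z_4$-graded ring when $\pi^ev^a\Q(v^4)$ is placed in
degree $2e-a$. The element $u_i=\pi_iv_i^2$ has degree $0$, and
$[n]_i=v_i^{1-n}(u_i^n-1)/(u_i-1)$. Hence $[n]_i$ is homogeneous, with
\begin{equation}\label{eq:degn}
\deg\,[n]_i=(n-1)d_i\qquad(n\in\Z).
\end{equation}

\begin{lem}\label{lem:coeff}
The coefficient $c_k$ in \eqref{eq:serre} is homogeneous of degree
$k\,\omega(i,j)$.
\end{lem}

\begin{proof}
We have $c_0=1$ and $c_{k+1}/c_k=-\pi^{kp(i)+p(i)p(j)}[m-k]_i/[k+1]_i$. By
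\eqref{eq:degn}, this ratio has degree
\[
2k\big(p(i)-d_i\big)+2p(i)p(j)-i\cdot j=\omega(i,j).\qedhere
\]
\end{proof}

Grade the free algebra by setting, for homogeneous $r\in R$,
\[
\deg(r\,\theta_{i_1}\cdots\theta_{i_n})=\deg r+\sum_{a<c}\phi(i_a,i_c)\in\Z_4 .
\]
In this section and the next, ``homogeneous'' and ``graded'' refer to weight and
degree together. For homogeneous $x$ and $y$ we have
\begin{equation}\label{eq:degxy}
\deg(xy)=\deg x+\deg y+\phi(|x|,|y|).
\end{equation}
Moreover, \eqref{eq:skew} gives the {\em exchange rule}:
\begin{equation}\label{eq:exchange}
\text{exchanging adjacent letters $\theta_i,\theta_j$ in a word adds
$\omega(i,j)$ to its degree.}
\end{equation}

\begin{prop}\label{prop:grading}
The elements $S_{ij}(\theta)$ are homogeneous. Hence the grading descends to a
decomposition $\ff=\bigoplus_{\nu,k}\ff_\nu^k$ satisfying \eqref{eq:degxy}.
\end{prop}

\begin{proof}
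The word $\theta_i^{m-k}\theta_j\theta_i^k$ arises from $\theta_i^m\theta_j$ by
$k$ exchanges. By \eqref{eq:exchange} and Lemma~\ref{lem:coeff}, the $k$th term
of $S_{ij}(\theta)$ has degree $\deg(\theta_i^m\theta_j)+2k\,\omega(i,j)$, and
$2\omega(i,j)=0$. By \eqref{eq:degxy}, an ideal with homogeneous generators is
graded.
\end{proof}

\subsection{The twistor $\Psi$}

\begin{thm}[{\cite[Theorem 2.4]{CFLW}}]\label{thm:half}
There is an isomorphism of $\Q(\bt)$-algebras $\Psi:\ff[\bt]\to(\ff[\bt],*)$
with
\[
\Psi(\theta_i)=\theta_i,\qquad\Psi(v)=\bt^{-1}v,\qquad\Psi(\pi)=-\pi .
\]
It induces a $\Q(\bt)$-linear bijection
$\ff[\bt]|_{\pi=1}\to\ff[\bt]|_{\pi=-1}$.
\end{thm}

\begin{proof}
Let $\Psi$ be the $\Q(\bt)$-linear bijection which acts on $\ff_\nu^k$ by
$\bt^k$. It has the stated values, and \eqref{eq:degxy} says that
$\Psi(xy)=\Psi(x)*\Psi(y)$. It carries $(\pi-1)\ff[\bt]$ onto
$(\pi+1)\ff[\bt]$, which gives the last assertion.
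\end{proof}

\section{Lifting of crystal lattices and canonical bases}\label{sec:CB}

\subsection{The lifting lemma}

For a $\Z^\pi$-module $M$, let $s:M\to M_+=M/(\pi-1)M$ denote specialization at
$\pi=1$. We write $\bar k$ for the class of $k\in\Z_4$ modulo $2$.

\begin{lem}\label{lem:lift}
Let $M=\bigoplus_{k\in\Z_4}M^k$ be a graded $\Z^\pi$-module, where $\deg\pi=2$.
\begin{enumerate}
\item $M_+$ is $\Z_2$-graded, and $s:M^k\to M_+^{\bar k}$ is bijective for each
$k$.
\item A nonzero homogeneous element of $M_+$ has exactly two homogeneous lifts,
which differ by the factor $\pi$. The homogeneous lifts of a homogeneous basis
of $M_+$ (over $\Z$ or $\Q$) form a basis of $M$.
\item If $N\subset M$ is a graded submodule and $x\in M$ is homogeneous, then
$x\in N$ if and only if $s(x)\in s(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\pi$ exchanges $M^k$ and $M^{k+2}$, we have
$M=\Z^\pi\otimes_\Z(M^0\oplus M^1)$. This gives (1), and (2) follows. For (3),
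apply (1) to $M/N$, whose specialization is $M_+/s(N)$.
\end{proof}

By (1), we may identify $N_+$ with $s(N)\subset M_+$ for any graded submodule
$N$.

\subsection{Lifting the crystal lattice}

We first recall the definitions, which are those of \cite{K} when $\pi=1$; see
\cite[\S3]{CHW2} and Remark~\ref{rem:elementary}. Let
$\theta_i^{(n)}=\theta_i^n/[n]_i^!$. The $R$-linear operator $e_i'$ on $\ff$ is
given by
\begin{equation}\label{eq:eprime}
e_i'(1)=0,\qquad
e_i'(\theta_jy)=\delta_{ij}\,y+\pi^{p(i)p(j)}v^{-i\cdot j}\,\theta_j\,e_i'(y).
\end{equation}
Each $x\in\ff$ has a unique {\em string decomposition}
$x=\sum_{n\ge0}\theta_i^{(n)}x_n$ with $e_i'(x_n)=0$, and one puts
\[
\te_ix=\sum_{n\ge1}\theta_i^{(n-1)}x_n,\qquad
\tf_ix=\sum_{n\ge0}\theta_i^{(n+1)}x_n .
\]
Let $\cA\subset\Q(v)$ be the local ring at $v=0$. The {\em crystal lattice}
$\cL$ is the $\cA^\pi$-span of the elements $\tf_{i_1}\cdots\tf_{i_r}1$. The
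classes in $\cL/v\cL$ of these elements and of their multiples by $\pi$ form a
set $\cB$.

The {\em bar involution} is the ring automorphism of $\ff$ which fixes $\pi$ and
the $\theta_i$ and sends $v$ to $\pi v^{-1}$. The $\theta_i^{(n)}$ generate a
$\Z[v^{\pm1}]^\pi$-subalgebra ${}_\Z\ff$, whose $\Q$-span we denote by
${}_\Q\ff$.

All of these constructions commute with $s$. The algebra $\ff_+$ is the ordinary
half quantum group, and $L=s(\cL)$ and $B=s(\cB)\subset L/vL$ are Kashiwara's
$L(\infty)$ and $B(\infty)$. We use the following results of
\cite[Theorems~4, 6, 7 and \S7]{K}.
\begin{enumerate}
\item[(K1)] $B$ is a $\Q$-basis of $L/vL$. We have $\te_iL\subset L$ and
$\te_iB\subset B\cup\{0\}$. If $b\in B$ and $\te_ib\ne0$, then
$\tf_i\te_ib=b$.
\item[(K2)] The map ${}_\Q\ff_+\cap L\cap\ov L\to L/vL$ is bijective. The
preimages of the elements of $B$ are bar-invariant and form a
$\Z[v^{\pm1}]$-basis of ${}_\Z\ff_+$.
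\end{enumerate}
For $b\in\cB$, let $\varepsilon_i(b)$ be the largest $n$ with
$\te_i^{\,n}s(b)\neq0$.

Two of the ingredients are plainly compatible with the grading. By
\eqref{eq:degn}, both $\theta_i^n$ and $[n]_i^!$ have degree $\binom n2d_i$, so
$\deg\theta_i^{(n)}=0$. Also, $\cA^\pi$ is a graded subring of $R$. Indeed, the
nonzero homogeneous components of an element of $\Q(v)$ have distinct orders at
$v=0$, so their poles cannot cancel.

The operator $\tf_i$ does not preserve homogeneity, so we split it into pieces:
\begin{equation}\label{eq:T}
T_{i,n}x=\theta_i^{(n+1)}x_n,\qquad \tf_i=\sum_{n\ge0}T_{i,n},\qquad
T_{i,n}=\tf_i^{\,n+1}(1-\tf_i\te_i)\,\te_i^{\,n}.
\end{equation}
The last formula holds because $1-\tf_i\te_i$ is the projection $x\mapsto x_0$.

\begin{lem}\label{lem:T}
The operator $T_{i,n}$ maps $\ff_\nu^k$ into
$\ff_{\nu+i}^{\,k+\phi(i,\nu)-nd_i}$.
\end{lem}

\begin{proof}
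By \eqref{eq:eprime}, $e_i'$ sends a word to a sum of terms, each obtained by
deleting one letter $\theta_i$. Such a term carries a scalar of degree
$\omega(i,j)$ for every letter $\theta_j$ to the left of the deleted one. By
\eqref{eq:exchange}, putting $\theta_i$ back at the front restores the degree of
the original word. So $e_i'$ maps $\ff_\nu^k$ into
$\ff_{\nu-i}^{\,k-\phi(i,\nu-i)}$, and its kernel is graded.

Let $x\in\ff_\nu^k$. By \eqref{eq:degxy} and the uniqueness of the string
decomposition, $x_n$ is homogeneous of weight $\nu-ni$ and degree
$k-n\phi(i,\nu-ni)$. Hence $\theta_i^{(n+1)}x_n$ has degree
$k+\phi(i,\nu-ni)$.
\end{proof}

\begin{prop}\label{prop:crystal}
The lattice $\cL$ is graded, and $\cB$ is a homogeneous $\Q$-basis of
$\cL/v\cL$. The degree $\ell(b)\in\Z_4$ of $b\in\cB$ is determined by
\begin{equation}\label{eq:ell}
\ell(1)=0,\qquad\ell(\pi b)=\ell(b)+2,\qquad
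\ell(\tf_ib)=\ell(b)+\phi(i,|b|)-d_i\varepsilon_i(b).
\end{equation}
\end{prop}

\begin{proof}
Let $\cM\supset\cL$ be the $\cA^\pi$-span of the elements
$T_{i_1,n_1}\cdots T_{i_r,n_r}1$. These are homogeneous by Lemma~\ref{lem:T},
and only finitely many of each weight are nonzero. So $\cM$ is graded, and its
weight spaces are finitely generated over $\cA$. By \eqref{eq:T} and (K1), each
$T_{i,n}$ preserves $L$. Therefore $s(\cM)=L$ and $(\cM/v\cM)_+=L/vL$.

Let $\cB'$ be the image of $\cB$ in $\cM/v\cM$, and suppose that $b\in\cB'$ is
homogeneous. For $n\neq\varepsilon_i(b)$ we have $T_{i,n}s(b)=0$, by
\eqref{eq:T} and (K1). Since $T_{i,n}b$ is homogeneous, it vanishes by
Lemma~\ref{lem:lift}(1). Thus $\tf_ib=T_{i,\varepsilon_i(b)}b$. By induction and
Lemma~\ref{lem:T}, all elements of $\cB'$ are homogeneous and their degrees obey
\eqref{eq:ell}.

As $\cB'$ is stable under $\pi$ and $s(\cB')=B$, it is the set of all
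homogeneous lifts of $B$. It is therefore a basis of $\cM/v\cM$, by
Lemma~\ref{lem:lift}(2). In particular $\cM=\cL+v\cM$, and Nakayama's lemma
gives $\cM=\cL$.
\end{proof}

\subsection{Lifting the canonical basis}

Part (1) of the next theorem recovers the canonical basis of $\ff$ constructed
in \cite{CHW2}. Part (2) is \cite[Proposition~3.3 and Theorem~3.6]{CFLW}, with
the exponent made explicit by \eqref{eq:ell}. We write
$\cL[\bt]=\Q(\bt)\otimes_\Q\cL$.

\begin{thm}\label{thm:CB}
\begin{enumerate}
\item The map ${}_\Q\ff\cap\cL\cap\ov\cL\to\cL/v\cL$ is bijective. If $G$ denotes
its inverse, then the elements $G(b)$, $b\in\cB$, are bar-invariant and form a
$\Z[v^{\pm1}]$-basis of ${}_\Z\ff$.
\item The twistor $\Psi$ preserves $\cL[\bt]$. For every $b\in\cB$, it acts on
$b\in\cL[\bt]/v\cL[\bt]$ by $\bt^{\ell(b)}$, and
\[
\Psi(G(b))=\bt^{\ell(b)}G(b).
\]
In particular, $\Psi(G(b)|_{\pi=1})=\bt^{\ell(b)}G(b)|_{\pi=-1}$.
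\end{enumerate}
\end{thm}

\begin{proof}
The bar involution preserves degrees, because it fixes $\pi$ and all words,
preserves $\Q(v^4)$, and sends $v$ to an element of degree $3=\deg v$. So
$\ov\cL$ is graded along with $\cL$. The forms ${}_\Z\ff$ and ${}_\Q\ff$ are
graded because they are generated as rings by homogeneous elements.

By Lemma~\ref{lem:lift}(3), the graded module ${}_\Q\ff\cap\cL\cap\ov\cL$
specializes to ${}_\Q\ff_+\cap L\cap\ov L$. Thus the map in (1) preserves
degrees and specializes to the bijection in (K2). By Lemma~\ref{lem:lift}(1) it
is bijective in each degree. It follows that $G(b)$ is homogeneous of degree
$\ell(b)$, and (2) follows from the definition of $\Psi$.

It remains to finish (1). The element $G(b)-\ov{G(b)}$ is homogeneous and
specializes to zero, so it vanishes. By (K2), the distinct elements $v^as(G(b))$
with $a\in\Z$ form a homogeneous $\Z$-basis of ${}_\Z\ff_+$. Their homogeneous
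lifts are the $v^aG(b)$. These lie in ${}_\Z\ff$ and form a $\Z$-basis of it, by
Lemma~\ref{lem:lift}(3) and (2).
\end{proof}

\begin{example}
For $\mathfrak{osp}(1|4)$, take $I=\{1<2\}$ with $p(1)=1$, $p(2)=0$, $d_1=1$,
$d_2=2$ and $1\cdot2=-2$. We have
$\varepsilon_2(\tf_11)=\varepsilon_1(\tf_2\tf_11)=0$. So \eqref{eq:ell} gives
\[
\ell(\tf_1\tf_2\tf_11)=\phi(2,1)+\phi(1,1)+\phi(1,2)=-1,
\]
in agreement with \cite[Example~3.7]{CFLW}.
\end{example}

\begin{rem}\label{rem:elementary}
The elementary facts implicit in the definitions above can also be lifted from
$\pi=1$. On the free algebra, $e_i'$ preserves homogeneity by the proof of
Lemma~\ref{lem:T}. It preserves the Serre ideal at $\pi=1$, and hence in general
by Lemma~\ref{lem:lift}(3). The map
\[
\bigoplus_n(\ker e_i')_{\nu-ni}\longrightarrow\ff_\nu,\qquad
(x_n)\longmapsto\sum_n\theta_i^{(n)}x_n,
\]
preserves degrees after a shift on each summand. It is bijective at $\pi=1$, and
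hence in general by Lemma~\ref{lem:lift}(1). Finally, the bar involution is well
defined because it fixes each $[n]_i$.
\end{rem}

\section{The grading of the modified covering quantum group}
\label{sec:modified}

\subsection{The modified form}

Fix a root datum. Thus we have dual lattices $Y$ and $X$, with linearly
independent elements $i\in Y$ and $i'\in X$ $(i\in I)$ such that
$\ang{i,j'}=a_{ij}$. Consider the quiver with vertex set $X$ and arrows
\[
E_i1_\la:\la\to\la+i',\qquad F_i1_\la:\la\to\la-i' .
\]
Paths are composed from right to left, and $1_\la$ is the trivial path at $\la$.
The {\em modified covering quantum group} $\dU$ is the quotient of the path
algebra over $R$ by the relations
\begin{gather}
S_{ij}(E)1_\la=0,\qquad S_{ij}(F)1_\la=0\qquad(i\ne j),\label{eq:modserre}\\
(E_iF_j-\pi^{p(i)p(j)}F_jE_i)1_\la=\delta_{ij}\,[\ang{i,\la}]_i\,1_\la .
\label{eq:modcomm}
\end{gather}
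Its integral form ${}_\Z\dU$ is generated over $\Z[v^{\pm1}]^\pi$ by the
elements $E_i^n1_\la/[n]_i^!$ and $F_i^n1_\la/[n]_i^!$ with $n\ge0$. Put
$\dU[\bt]=\Q(\bt)\otimes_\Q\dU$ and
${}_\Z\dU[\bt]=\Z[\bt]\otimes_\Z{}_\Z\dU$.

\subsection{The twistor $\dot\Psi$}

Choose a set $C$ of coset representatives for the span of the $i'$ in $X$, and
put $\dot\phi(i,\la+\mu')=\phi(i,\mu)$ for $\la\in C$ and $\mu\in\Z[I]$. Then
$\dot\phi(i,\la+j')=\dot\phi(i,\la)+\phi(i,j)$ for all $\la\in X$. We make the
path algebra a $\Z_4$-graded algebra over the graded ring $R$ by setting
$\deg1_\la=0$ and
\begin{equation}\label{eq:arrows}
\deg E_i1_\la=d_i\ang{i,\la}-\dot\phi(i,\la),\qquad
\deg F_i1_\la=\dot\phi(i,\la).
\end{equation}

\begin{prop}\label{prop:modgrading}
The relations \eqref{eq:modserre} and \eqref{eq:modcomm} are homogeneous. Hence
$\dU$ is a $\Z_4$-graded algebra.
\end{prop}

\begin{proof}
Fix $\la$, and write $\se_i$ and $\sff_i$ for the two degrees in
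\eqref{eq:arrows}. The paths of length two have the degrees
\begin{align*}
\deg E_iE_j1_\la&=\se_i+\se_j+i\cdot j-\phi(i,j),&
\deg F_iF_j1_\la&=\sff_i+\sff_j-\phi(i,j),\\
\deg E_iF_j1_\la&=\se_i+\sff_j-i\cdot j+\phi(i,j),&
\deg F_jE_i1_\la&=\se_i+\sff_j+\phi(j,i).
\end{align*}
By the first row and \eqref{eq:skew}, the exchange rule \eqref{eq:exchange}
holds for paths in the $E$'s and for paths in the $F$'s. So the proof of
Proposition~\ref{prop:grading} applies verbatim to \eqref{eq:modserre}.

The two entries of the second row differ by $\omega(i,j)-i\cdot j$, which is the
degree of $\pi^{p(i)p(j)}$. For $i=j$ the first of them is $(\ang{i,\la}-1)d_i$,
which is the degree of $[\ang{i,\la}]_i$ by \eqref{eq:degn}. So
\eqref{eq:modcomm} is homogeneous.
\end{proof}

\begin{thm}[{\cite[Theorems 4.3 and 4.4]{CFLW}}]\label{thm:modified}
The $\Q(\bt)$-algebra $\dU[\bt]$ has an automorphism $\dot\Psi$ of order $4$
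which fixes each $1_\la$, acts on scalars by $v\mapsto\bt^{-1}v$ and
$\pi\mapsto-\pi$, and satisfies
\[
\dot\Psi(E_i1_\la)=\bt^{d_i\ang{i,\la}-\dot\phi(i,\la)}E_i1_\la,\qquad
\dot\Psi(F_i1_\la)=\bt^{\dot\phi(i,\la)}F_i1_\la .
\]
It preserves ${}_\Z\dU[\bt]$, and it induces isomorphisms
\[
\dU[\bt]|_{\pi=1}\cong\dU[\bt]|_{\pi=-1},\qquad
{}_\Z\dU[\bt]|_{\pi=1}\cong{}_\Z\dU[\bt]|_{\pi=-1}
\]
of algebras over $\Q(\bt)$ and $\Z[\bt]$, respectively.
\end{thm}

\begin{proof}
Let $\dot\Psi$ act by $\bt^k$ in degree $k$. By
Proposition~\ref{prop:modgrading} it is an algebra automorphism with the stated
values, and $\dot\Psi^4=1$. Sending $1_0$ to $1$ and all other paths to $0$
defines a homomorphism $\dU\to R$, so $v1_0\ne0$. Since
$\dot\Psi^2(v1_0)=-v1_0$, the order is exactly $4$.

The ring ${}_\Z\dU$ has homogeneous generators by \eqref{eq:degn}, so
${}_\Z\dU[\bt]$ is preserved. In both $\dU[\bt]$ and ${}_\Z\dU[\bt]$, the map
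$\dot\Psi$ carries the multiples of $\pi-1$ onto the multiples of $\pi+1$. This
gives the two isomorphisms.
\end{proof}

\subsection{Weight modules}

A module $M$ over a specialization of $\dU[\bt]$ is called {\em unital} if
$M=\bigoplus_\la1_\la M$. Unital modules are the same as weight modules over the
corresponding quantum group or supergroup; compare \cite[\S23.1.4]{L}. Since
$\dot\Psi$ fixes each $1_\la$, pulling back along it gives the equivalence of
\cite[\S4.3]{CFLW}.

\begin{cor}
The categories of unital modules over $\dU[\bt]|_{\pi=1}$ and
$\dU[\bt]|_{\pi=-1}$ are equivalent. The equivalence preserves weight spaces,
and hence characters.
\end{cor}

\end{document}
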